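\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\alt}{\mathfrak{a}}
\newcommand{\adeg}{\mathfrak{a}\text{\rm -deg}}
\newcommand{\str}{\mathbin{\frown}}

\title[Alternative Johnson homomorphisms and the LMO functor]
{Alternative Johnson homomorphisms and the LMO functor: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A handlebody bounded by a surface determines a filtration of the mapping class
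group of the surface, whose terms carry the alternative Johnson homomorphisms.
Vera proved that these homomorphisms are the leading terms, for a suitable
degree, of the tree reduction of the LMO functor. We give a short proof which
treats all degrees at once. It uses the formal properties of the LMO functor
and one coefficient of its value on the product cobordism, and it does not rely
on any earlier comparison of this functor with Johnson-type homomorphisms. The
same argument proves the converse and the extension to homology cobordisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ whose boundary
is a circle. Its mapping class group $\mathcal{M}$ acts on the free group
$\pi=\pi_1(\Sigma,*)$, where $*\in\partial\Sigma$. Filtering $\pi$ by its lower
central series leads to the Johnson homomorphisms. Other filtrations become
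natural when $\Sigma$ is the complement of a disk in the boundary of a
handlebody $V$.

\para{Alternative Johnson homomorphisms}
Let $\{\alpha_i,\beta_i\}$ be the basis of $\pi$ given by a system of meridians
and parallels of $V$, and let $\{a_i,b_i\}$ be its image in homology. Habiro and
Massuyeau \cite{HM} filtered $\pi$ by giving weight $2$ to the meridians
$\alpha_i$ and weight $1$ to the parallels $\beta_i$. This produces subgroups
$J_1^{\alt}\mathcal{M}\supseteq J_2^{\alt}\mathcal{M}\supseteq\cdots$ of
$\mathcal{M}$ and a homomorphism $\tau_m^{\alt}$ on each $J_m^{\alt}\mathcal{M}$.
Following Vera \cite{Vera}, we call them the \emph{alternative Johnson filtration}
and the \emph{alternative Johnson homomorphisms}. The \emph{alternative degree} of
a tree-like Jacobi diagram $T$ with legs colored by the $a_i$ and the $b_i$ is
\[
\adeg(T)=2\,\#\{a\text{-colored legs}\}+\#\{b\text{-colored legs}\}-3 .
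\]
We write $\eta(T)$ for the sum, over the legs of $T$, of the color of the leg
tensored with the Lie commutator obtained by rooting $T$ at that leg. The map
$\eta$ is injective.

\para{Relation with the LMO functor}
The LMO functor $\Zt$ of Cheptea, Habiro and Massuyeau \cite{CHM} assigns a series
of Jacobi diagrams to every Lagrangian cobordism, and in particular to the mapping
cylinder $c(f)$ of any $f\in J_1^{\alt}\mathcal{M}$. Let $\Zt^t$ be its reduction
modulo diagrams containing a loop. We rename the colors $i^-$ and $i^+$ of
\cite{CHM} as $a_i$ and $b_i$, and we write $a\str b$ for the strut with colors $a$
and $b$. Our purpose is to give a short proof of the main result of \cite{Vera},
which is Theorem~E of that paper.

\para{Theorem A (Vera)} \emph{Let $m\geq1$ and $f\in J_m^{\alt}\mathcal{M}$. Then
$\tau_m^{\alt}(f)$ belongs to the image of $\eta$, and
\[
\log\Zt^t(c(f))=\sum_{i=1}^g a_i\str b_i\;-\;\eta^{-1}\tau_m^{\alt}(f)\;+\;(\adeg>m).
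\]}

The only proof that we know of, the one in \cite{Vera}, has two separate parts.
For $m=1$, the mapping class is factored into meridional Dehn twists and an element
of the Torelli group. The twists are handled by computing Kontsevich integrals. The
other factor is handled by the theorems which locate the Johnson homomorphisms
\cite{CHM,Mas} and the Johnson--Levine homomorphisms \cite{Vera1} in $\Zt$, and an
additivity theorem assembles the pieces. For $m\geq2$, the proof rests on
Massuyeau's description of the whole tree reduction on the Torelli group
\cite[Theorem~5.13]{Mas}, on the theory of expansions of $N$-series
\cite[Section~12]{HM}, and on one more Kontsevich integral.

\para{The proof}
We use none of these results. Our input on $\Zt$ is the list (Z1)--(Z3) of
subsection~\ref{sub:LMO}: it is a tensor-preserving functor, its values are
exponentials with struts given by linking numbers, and one coefficient of its value
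on the product cobordism is $-1/2$.

Put $W=\log\Zt^t(c(f))$, and let $\partial_cW$ be the Lie series obtained by rooting
the trees of $W$ at their $c$-colored legs. Drilling a tunnel along a loop
$\xi\in\pi$ in $\Sigma\times[-1,1]$ and applying $\Zt$ gives a Lie series
$\theta(\xi)$ in the $a_i$ and the $b_i$. In $c(f)$, a tunnel along $\xi$ near the
top is the same as a tunnel along $f_\#(\xi)$ near the bottom. By functoriality,
this says that
\begin{equation}\label{eq:intro}
\theta(\xi)\big|_{a_i\mapsto\partial_{b_i}W}
=\theta(f_\#(\xi))\big|_{b_i\mapsto\partial_{a_i}W}.
\end{equation}
Theorem~A is the part of lowest weight of \eqref{eq:intro}, for $\xi=\alpha_i$ and
$\xi=\beta_i$. Since \eqref{eq:intro} involves neither the logarithm of an
automorphism nor any assumption that $f$ acts trivially in homology, the case $m=1$
is not special. That $\theta$ respects weights follows, with no computation, from
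drilling the same tunnel in the handlebody $V$.

\para{Homology cobordisms}
The last remark of \cite{Vera} predicts that Theorem~A extends to homology
cobordisms. Our proof gives this extension, together with a converse. The set
$J_m^{\alt}\mathcal{C}$ below is defined in subsection~\ref{sub:cob}.

\para{Theorem B} \emph{Let $m\geq1$. A Lagrangian homology cobordism $M$ of $\Sigma$
belongs to $J_m^{\alt}\mathcal{C}$ if and only if all terms of
$\log\Zt^t(M)-\sum_ia_i\str b_i$ have alternative degree at least $m$. In that case
the part of alternative degree $m$ is $-\eta^{-1}\tau_m^{\alt}(M)$.}

\para{Earlier work}
The closest source of ideas is \cite[Section~5]{Mas}. The use of bottom knots, the
map $\theta$, and the idea of moving a bottom knot from the top of a cobordism to its
bottom are due to Massuyeau, who was inspired by the work of Habegger and Masbaum on
Milnor invariants \cite{HaMa}. For the trivial cobordism, our
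Lemmas~\ref{lem:product} and~\ref{lem:homotopy} are a weak form of
\cite[Lemma~5.5 and Proposition~5.6]{Mas}, and the conclusion of
Lemma~\ref{lem:theta} is obtained in \cite[Section~6.3]{Vera}. We reprove these
statements from (Z1)--(Z3). Lemma~\ref{lem:chain} is a Lie version of the familiar
fact that generating functions are composed by summing over trees; see for instance
\cite{CDF}. In that language, \eqref{eq:intro} says that $W$ is a generating function
for the action of $f$ on $\pi$.

\medskip

Section~\ref{sec:trees} contains a chain rule for the gluing of trees. In
Section~\ref{sec:LMO} we apply it to bottom knots and obtain the formulas behind
\eqref{eq:intro}. Theorems~A and~B are proved in Section~\ref{sec:Johnson}.

\para{Notations and conventions}
Diagrams have rational coefficients. Paths are composed from left to right, and
$[\xi,\zeta]=\xi\zeta\xi^{-1}\zeta^{-1}$ in a group. Orientations, and the choice of
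a Drinfeld associator, are as in \cite{CHM,Vera}.

\section{Tree-like Jacobi diagrams and their operations}\label{sec:trees}

\subsection{Generalities}
Let $C$ be a finite set of colors. By a \emph{tree} we mean a finite unitrivalent
tree with a cyclic order at each trivalent vertex and with univalent vertices
(\emph{legs}) colored by $C$. A tree has at least two legs, and it is a \emph{strut}
if it has exactly two. Let $\mathcal{T}(C)$ be the space of formal series of trees
modulo the AS and IHX relations. Products and exponentials of trees are taken with
respect to disjoint union.

A \emph{rooted tree} has one uncolored leg, its root. Series of rooted trees, modulo
AS and IHX, form the completed free Lie algebra $\Lie(C)$ over $\mathbb{Q}$. Here
$[R,R']$ is the tree with root at the bottom, left branch $R$ and right branch $R'$,
and vertices are oriented counterclockwise. For $c\in C$ define
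\[
\partial_c:\mathcal{T}(C)\longrightarrow\Lie(C),\qquad
\partial_cT=\sum_{\ell\text{ a leg of color }c}(T\text{ rooted at }\ell).
\]
For instance $\partial_a(a\str b)=b$. \emph{Setting $c=0$} means deleting all terms
with a $c$-colored leg. This operation commutes with $\partial_{c'}$ for $c'\neq c$.
If we give the root of $\partial_cT$ the color $c$ and sum over $c$, then a tree $T$
with $n$ legs becomes $nT$. Therefore
\begin{equation}\label{eq:euler}
\partial_cT=0\ \text{ for all }c\in C\quad\Longrightarrow\quad T=0
\qquad (T\in\mathcal{T}(C)).
\end{equation}

\subsection{Gluing}
Take four disjoint families of colors $u=(u_i)$, $y=(y_j)$, $x=(x_j)$, $v=(v_k)$,
where $y$ and $x$ have the same index set. Let $D$ and $D'$ be disjoint unions of
trees, colored by $(u,y)$ and by $(x,v)$ respectively. Consider all ways of gluing,
for every $j$, the $y_j$-legs of $D$ bijectively to the $x_j$-legs of $D'$. Let
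$\langle D,D'\rangle$ be the sum of those results which consist of a single tree. For
$S\in\mathcal{T}(u,y)$ containing no strut $y_i\str y_j$, and for
$T\in\mathcal{T}(x,v)$, put
\[
S\circ T=\langle e^S,e^T\rangle\in\mathcal{T}(u,v).
\]
Each factor $S$ contributes a trivalent vertex or a $u$-leg, so this sum is finite in
each degree.

\begin{lemma}\label{lem:chain}
There are Lie series $\bar x_j,\bar y_j\in\Lie(u,v)$ such that
\begin{align}
\bar x_j&=(\partial_{y_j}S)(u,\bar y),&
\bar y_j&=(\partial_{x_j}T)(\bar x,v),\label{eq:crit}\\
\partial_{u_i}(S\circ T)&=(\partial_{u_i}S)(u,\bar y),&
\partial_{v_k}(S\circ T)&=(\partial_{v_k}T)(\bar x,v).\label{eq:chain}
\end{align}
\end{lemma}

\begin{proof}
Define continuous linear maps $\phi:\Lie(u,y)\to\Lie(u,v)$ and
$\psi:\Lie(x,v)\to\Lie(u,v)$ by
\[
\phi(R)=\langle R\,e^S,e^T\rangle,\qquad \psi(R)=\langle e^S,R\,e^T\rangle,
\]
where the root is never glued. Suppose that $R=[R',R'']$. A tree occurring in
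$\phi(R)$ splits, at the vertex next to the root, into a branch containing $R'$ and a
branch containing $R''$. So a gluing for $R$ amounts to a distribution of the factors
$S$ and $T$ between the two branches, a gluing for $R'$, and a gluing for $R''$. Since
$\frac1{n!}\binom{n}{p}=\frac1{p!}\frac1{(n-p)!}$, we get
$\phi(R)=[\phi(R'),\phi(R'')]$. Thus $\phi$ is a Lie homomorphism, and so is $\psi$.
Clearly $\phi(u_i)=u_i$ and $\psi(v_k)=v_k$. Setting $\bar y_j=\phi(y_j)$ and
$\bar x_j=\psi(x_j)$, we obtain $\phi(R)=R(u,\bar y)$ and $\psi(R)=R(\bar x,v)$.

Rooting $e^T$ at one of its $c$-legs in all possible ways gives $(\partial_cT)e^T$,
and similarly for $e^S$. Gluing the rooted strut $y_j$ to an $x_j$-leg turns that leg
into the root. Hence $\phi(y_j)=\psi(\partial_{x_j}T)$ and, symmetrically,
$\psi(x_j)=\phi(\partial_{y_j}S)$. This is \eqref{eq:crit}. Rooting at a $u_i$-leg or
at a $v_k$-leg commutes with gluing, so
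$\partial_{u_i}(S\circ T)=\phi(\partial_{u_i}S)$ and
$\partial_{v_k}(S\circ T)=\psi(\partial_{v_k}T)$. This is \eqref{eq:chain}.
\end{proof}

\section{The LMO functor and bottom knots}\label{sec:LMO}

\subsection{The LMO functor}\label{sub:LMO}
We work with cobordisms between surfaces with one boundary component, as in
\cite[Section~2]{CHM}. The composite $M\circ N$ has $N$ on top of $M$, and
$M\otimes N$ has $N$ to the right of $M$. Attach $2$-handles to $M$ along the curves
$\alpha_i$ of the bottom surface and the curves $\beta_i$ of the top surface. Their
cocores $\gamma_i^-$ and $\gamma_i^+$ form a framed oriented tangle $\gamma$ in the
resulting manifold $E$. The cobordism $M$ is the exterior of $\gamma$, and the
attaching curves are the oriented meridians of $\gamma$. The cobordism is
\emph{Lagrangian} if and only if $E$ is a homology cube and the linking matrix of
$\gamma^+$ is zero \cite[Lemma~2.12]{CHM}. The handles of the top and bottom surfaces
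are always parenthesized, that is, recorded by non-associative words in a letter
$\bullet$. We fix one such word for $\Sigma$.

Two Lagrangian cobordisms play a special role. The first is the handlebody
$V=V_g=V_1^{\otimes g}$, whose bottom surface is a disk. The second is the
\emph{product} $\mu$, from genus $2$ to genus $1$. It is the exterior in $V_2$ of the
standard arc with ends on the bottom disk which runs through the right handle $2^+$
and then through the left handle $1^+$. Composing with $V_1$ along a bottom handle
fills in the corresponding tunnel. In particular $V_1\circ\mu=V_2$.

For a Lagrangian cobordism $M$, the value $\Zt(M)$ is a series of Jacobi diagrams
whose colors $i^\pm$ label the components $\gamma_i^\pm$. We use the following facts
from \cite{CHM}, and nothing else about $\Zt$.

\begin{enumerate}
\item[(Z1)] \cite[Theorem~4.13]{CHM} $\Zt$ is a tensor-preserving functor to the
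category of series of Jacobi diagrams with no strut $i^+\str j^+$. In this category,
the composite of $D$ and $D'$ is the sum of all ways of gluing the $j^+$-legs of $D$
bijectively to the $j^-$-legs of $D'$, for all $j$. The tensor product is disjoint
union, with the colors shifted, and the identity is $\exp(\sum_i i^-\str i^+)$.
\item[(Z2)] \cite[Lemma~4.12]{CHM} $\Zt(M)$ is the exponential of a series of
connected diagrams. The strut part of this series is
$\frac12\sum_{c,c'}\mathrm{Lk}(c,c')\,c\str c'$, where $\mathrm{Lk}$ is the linking
matrix of $\gamma$.
\item[(Z3)] \cite[Table~5.2]{CHM} Up to diagrams with at least two trivalent vertices,
$\log\Zt(\mu)=1^-\str1^++1^-\str2^+-\frac12Y$, where $Y$ is the tripod which gives
$[1^+,2^+]$ when rooted at its $1^-$-leg.
\end{enumerate}

Put $W(M)=\log\Zt^t(M)$. By (Z2), this is the sum of the terms of $\Zt(M)$ which are
single trees. Loops survive any gluing, so (Z1) gives
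\[
W(M\circ N)=W(M)\circ W(N),\qquad W(M\otimes N)=W(M)+W(N),\qquad
W(\Id)=\sum_ii^-\str i^+ .
\]
The trees of $W(V_1)$ have the single color $1^+$. The strut is excluded by (Z1), and
any other such tree vanishes by AS. Hence $W(V_g)=0$ for all $g$. It follows that
\begin{equation}\label{eq:fill}
\text{filling in the tunnel }\gamma_i^-\text{ of }M\text{ changes }W(M)
\text{ into }W(M)|_{i^-=0}.
\end{equation}
Finally, let $F(s,t)\in\Lie(s,t)$ be obtained from $\partial_{1^-}W(\mu)$ by setting
$1^-=0$, $2^+=s$ and $1^+=t$. By (Z3),
\begin{equation}\label{eq:F}
F(s,t)=s+t+\tfrac12[s,t]+(\text{brackets of length}\geq3).
\end{equation}
Every nonzero bracket of length at least $2$ involves both $s$ and $t$. In particular
$F(s,0)=s$.

\subsection{Bottom knots}
Let $M$ be a Lagrangian cobordism with bottom word $w$, and rename its colors
$i^-,i^+$ as $a_i,b_i$. We think of $M$ as having a standard cube attached on its
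left, and this cube serves as base point. A \emph{bottom knot} $\kappa$ in $M$ is a
framed oriented arc joining two fixed points of the bottom face of the cube, from the
right one to the left one, with standard framing at its ends. Its exterior $M_\kappa$
is a cobordism with bottom word $(\bullet w)$. It is presented by the tangle
$\kappa\cup\gamma$ in $E$, so it is Lagrangian. Let $r$ be the color of $\kappa$, and
define
\[
\Lambda_M(\kappa)=\big(\partial_rW(M_\kappa)\big)\big|_{r=0}\in\Lie(a,b).
\]

Let $\kappa_1,\kappa_2$ be disjoint arcs of this kind, with the ends of $\kappa_1$ to
the right of those of $\kappa_2$. They may be linked in any way. Joining the end of
$\kappa_1$ to the start of $\kappa_2$ gives a bottom knot $\kappa_1\kappa_2$. If
$M_{\kappa_1,\kappa_2}$ is the exterior of the pair, with bottom word
$((\bullet\bullet)w)$, then
$M_{\kappa_1\kappa_2}=(\mu\otimes\Id_w)\circ M_{\kappa_1,\kappa_2}$.

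\begin{lemma}\label{lem:product}
We have $\Lambda_M(\kappa_1\kappa_2)=F(\Lambda_M(\kappa_1),\Lambda_M(\kappa_2))$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:chain} to $S=W(\mu\otimes\Id_w)$ and
$T=W(M_{\kappa_1,\kappa_2})$, and set $r=0$ in the resulting equations. For $j=1,2$,
let $x_j$ be the color of $\kappa_j$ and let $y_j$ be the color glued to it. By
\eqref{eq:fill} we have $W(\mu)|_{r=0}=W(V_2)=0$, so $S|_{r=0}$ consists of the struts
of $\Id_w$. Hence \eqref{eq:crit} shows that $\bar x_1=\bar x_2=0$ and that the other
$\bar x$'s are the $a_i$. Therefore
\[
\bar y_j=(\partial_{x_j}T)|_{x_1=x_2=0}=\Lambda_M(\kappa_j)\qquad(j=1,2),
\]
because setting the color of the other arc to $0$ deletes that arc, by
\eqref{eq:fill}. Now \eqref{eq:chain} gives
$\Lambda_M(\kappa_1\kappa_2)=F(\bar y_1,\bar y_2)$.
\end{proof}

\begin{lemma}\label{lem:homotopy}
The series $\Lambda_M(\kappa)$ depends only on the class of $\kappa$ in $\pi_1(M)$.
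The resulting map $\Lambda_M:\pi_1(M)\to\Lie(a,b)$ satisfies
\begin{equation}\label{eq:mult}
\Lambda_M(1)=0,\qquad
\Lambda_M(\xi\zeta)=F(\Lambda_M(\xi),\Lambda_M(\zeta)).
\end{equation}
\end{lemma}

\begin{proof}
Homotopic bottom knots are related by isotopies, framing changes and crossing changes.
Isotopies do not change $M_\kappa$.

Let $o$ be a trivial arc in the cube, with any framing. Then $M_o$ is the tensor
product of the exterior of $o$ in the cube with $M$. So a tree of $W(M_o)$ with an
$r$-leg has all its legs colored by $r$, and there are at least two of them. Thus
$\Lambda_M(o)=0$. A framing change replaces $\kappa$ by some $\kappa o$, and
$\Lambda_M(\kappa o)=\Lambda_M(\kappa)$ by Lemma~\ref{lem:product}.

Suppose that $\kappa$ and $\kappa'$ differ by a crossing change inside a small ball.
Choose a point of $\kappa$ between its two passages through the ball. Pull this point
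to the bottom face along a thin finger which avoids the ball and the rest of the knot,
and cut there. Up to isotopy, this writes $\kappa=\kappa_1\kappa_2$ and
$\kappa'=\kappa'_1\kappa'_2$, and the crossing is now between the two different arcs.
Each $\kappa_j$, taken alone, is isotopic to $\kappa'_j$. So
$\Lambda_M(\kappa)=\Lambda_M(\kappa')$ by Lemma~\ref{lem:product}.

Any two elements of $\pi_1(M)$ are represented by disjoint arcs, which gives
\eqref{eq:mult}.
\end{proof}

Let $I=\Sigma\times[-1,1]$ be the identity cobordism, and put
\[
\theta=\Lambda_I:\pi\longrightarrow\Lie(a,b).
\]
If the top (respectively bottom) surface of $M$ is $\Sigma$, let $j_+$ (respectively
$j_-$) be the induced homomorphism $\pi\to\pi_1(M)$. In these two cases we define
continuous Lie homomorphisms $P_M$ and $Q_M$, respectively, by
\[
P_M:\ a_i\mapsto\partial_{b_i}W(M),\quad b_i\mapsto b_i;
\qquad\qquad
Q_M:\ a_i\mapsto a_i,\quad b_i\mapsto\partial_{a_i}W(M).
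\]

\begin{proposition}\label{prop:slide}
We have $\Lambda_M\circ j_+=P_M\circ\theta$ and $\Lambda_M\circ j_-=Q_M\circ\theta$.
\end{proposition}

\begin{proof}
Let $\kappa$ be a bottom knot in $I$ representing $\xi\in\pi$. View $I$ as a collar of
the bottom or of the top of $M$. Then $I_\kappa\circ M$ and
$(\Id_\bullet\otimes M)\circ I_\kappa$ are the exteriors of bottom knots in $M$
representing $j_-(\xi)$ and $j_+(\xi)$. (In the second case the ends of $\kappa$ are
prolonged vertically downwards.) By \eqref{eq:fill}, setting the color of $\kappa$ to
$0$ in $W(I_\kappa)$ leaves only the identity struts. We apply Lemma~\ref{lem:chain}
to each composite and set $r=0$.

For the first one, $S=W(I_\kappa)$ and $T=W(M)$. Since $S|_{r=0}=\sum_ia_i\str y_i$,
Equations \eqref{eq:crit} give $\bar x_i=a_i$ and then $\bar y_i=\partial_{a_i}W(M)$.
By \eqref{eq:chain},
\[
\Lambda_M(j_-(\xi))=\theta(\xi)(a,\bar y)=Q_M\theta(\xi).
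\]

For the second one, $S=r\str y_0+W(M)$ and $T=W(I_\kappa)$, where $x_0$ is the color
of $\kappa$. Here $\bar x_0=r=0$. Since $T|_{x_0=0}=\sum_{i\geq1}x_i\str b_i$,
Equations \eqref{eq:crit} give $\bar y_i=b_i$ and then $\bar x_i=\partial_{b_i}W(M)$
for $i\geq1$. By \eqref{eq:chain} and \eqref{eq:crit},
\[
\Lambda_M(j_+(\xi))=\bar y_0=\theta(\xi)(\bar x_1,\dots,\bar x_g,b)=P_M\theta(\xi).
\qedhere
\]
\end{proof}

\section{Alternative Johnson homomorphisms and the LMO functor}\label{sec:Johnson}

\subsection{Preliminaries}\label{sub:prel}
We recall the definitions from \cite{HM,Vera}. The kernel $\mathbb{A}$ of
$\pi\to\pi_1(V)$ is the normal closure of the $\alpha_i$. Put
\[
K_1=\pi,\qquad K_2=\mathbb{A}\cdot[\pi,\pi],\qquad
K_k=[K_{k-1},K_1]\cdot[K_{k-2},K_2]\quad(k\geq3).
\]
This is an \emph{$N$-series}: a decreasing sequence of subgroups, starting with the
whole group, such that $[K_k,K_l]\subseteq K_{k+l}$. Its graded Lie ring
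$\bigoplus_kK_k/K_{k+1}$ is free on the elements $b_i=\beta_iK_2$ of weight $1$ and
$a_i=\alpha_iK_3$ of weight $2$; see \cite[Lemma~10.9]{HM}. We regard it as a subring
of $\Lie=\Lie(a,b)$, graded by these weights. Let $\Lie_{\geq k}$ be the space of
series whose terms all have weight at least $k$.

A mapping class $f$ is \emph{Lagrangian} if it preserves the span of the $a_i$ in
homology, or equivalently if $c(f)$ is Lagrangian. For $m\geq1$, the group
$J_m^{\alt}\mathcal{M}$ consists of the Lagrangian mapping classes $f$ such that
\begin{equation}\label{eq:J}
f_\#(\xi)\xi^{-1}\in K_{m+k}\qquad\text{for all }\xi\in K_k,\quad k=1,2.
\end{equation}
For such an $f$, the classes
\[
\delta(a_i)=f_\#(\alpha_i)\alpha_i^{-1}K_{m+3},\qquad
\delta(b_i)=f_\#(\beta_i)\beta_i^{-1}K_{m+2}
\]
are elements of $\Lie$ of weights $m+2$ and $m+1$, and
\begin{equation}\label{eq:tau}
\tau_m^{\alt}(f)=\sum_{i=1}^g\big(a_i\otimes\delta(b_i)-b_i\otimes\delta(a_i)\big).
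\end{equation}
On the diagrammatic side,
\begin{equation}\label{eq:eta}
\eta(T)=\sum_{i=1}^g\big(a_i\otimes\partial_{a_i}T+b_i\otimes\partial_{b_i}T\big),
\end{equation}
and $\eta$ is injective by \eqref{eq:euler}. If $\adeg(T)=d$, then $\partial_{a_i}T$
has weight $d+1$ and $\partial_{b_i}T$ has weight $d+2$.

\subsection{Leading terms}
The \emph{leading term} of a nonzero element of $\Lie$ is its nonzero part of lowest
weight. The leading term of $0$ is $0$.

\begin{lemma}\label{lem:lead}
Let $\Lambda=\Lambda_M$ for a Lagrangian cobordism $M$.
\begin{enumerate}
\item[(i)] For $\xi,\zeta\in\pi_1(M)$, the series $\Lambda(\zeta\xi)-\Lambda(\xi)$ and
$\Lambda(\zeta)$ have the same leading term.
\item[(ii)] The sets $G_k=\Lambda^{-1}(\Lie_{\geq k})$ form an $N$-series of
$\pi_1(M)$. Taking the weight $k$ part of $\Lambda$ on $G_k$ defines a Lie homomorphism
$\bigoplus_kG_k/G_{k+1}\to\Lie$.
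\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:mult}, because $F(s,t)-t$ is $s$ plus brackets
involving both $s$ and $t$. By (i), $G_k$ is a subgroup on which the weight $k$ part of
$\Lambda$ is additive. For $\xi\in G_k$ and $\zeta\in G_l$, Equation \eqref{eq:F} gives
\[
\Lambda(\xi\zeta)-\Lambda(\zeta\xi)\equiv[\Lambda(\xi),\Lambda(\zeta)]
\pmod{\Lie_{\geq k+l+1}}.
\]
Applying (i) to $\xi\zeta=[\xi,\zeta]\cdot\zeta\xi$, we see that $\Lambda([\xi,\zeta])$
satisfies the same congruence. This proves (ii).
\end{proof}

\begin{lemma}\label{lem:theta}
If $\xi\in K_k$, then $\theta(\xi)\in\Lie_{\geq k}$, and the weight $k$ part of
$\theta(\xi)$ is $\xi K_{k+1}$.
\end{lemma}

\begin{proof}
By (Z2), the linear part of $\theta(\kappa)$ is
$\sum_i\big(\mathrm{Lk}(\kappa,\gamma_i^-)a_i+\mathrm{Lk}(\kappa,\gamma_i^+)b_i\big)$.
This is the homology class of $\kappa$, because $\alpha_i$ and $\beta_i$ are the
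oriented meridians of $\gamma_i^-$ and $\gamma_i^+$. So $\theta(\beta_i)-b_i$ and
$\theta(\alpha_i)-a_i$ are series of brackets of length at least $2$.

Now $\alpha_i$ is null-homotopic in $V$, and $W(V)=0$. Proposition~\ref{prop:slide}
for $M=V$ gives
\[
0=\Lambda_V(j_+(\alpha_i))=\theta(\alpha_i)|_{a_1=\dots=a_g=0}.
\]
Hence each bracket in $\theta(\alpha_i)$ involves some $a_j$, and so has weight at
least $3$. We have shown that
\begin{equation}\label{eq:gen}
\theta(\alpha_i)\equiv a_i\pmod{\Lie_{\geq3}},\qquad
\theta(\beta_i)\equiv b_i\pmod{\Lie_{\geq2}}.
\end{equation}

Let $(G_k)$ be the $N$-series given by Lemma~\ref{lem:lead} for $\theta$. The subgroup
$G_2$ contains $[\pi,\pi]$ and the $\alpha_i$, so it contains $K_2$. By induction,
$K_k\subseteq G_k$ for all $k$. The induced Lie homomorphism
$\bigoplus_kK_k/K_{k+1}\to\Lie$ fixes the generators by \eqref{eq:gen}. It is
therefore the inclusion.
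\end{proof}

\subsection{Proof of Theorem A}\label{sub:proof}
Let $f\in J_m^{\alt}\mathcal{M}$ and write $W(c(f))=\sum_ia_i\str b_i+U$. The
homomorphisms $P=P_{c(f)}$ and $Q=Q_{c(f)}$ are given by
\[
P(a_i)=a_i+\partial_{b_i}U,\quad P(b_i)=b_i,\qquad
Q(a_i)=a_i,\quad Q(b_i)=b_i+\partial_{a_i}U .
\]
In the mapping cylinder we have $j_+=j_-\circ f_\#$. So Proposition~\ref{prop:slide}
gives $P\theta(\xi)=Q\theta(f_\#(\xi))$, which is \eqref{eq:intro}. We rewrite it as
\begin{equation}\label{eq:key}
(P-Q)\,\theta(\xi)=Q\big(\theta(f_\#(\xi))-\theta(\xi)\big)\qquad(\xi\in\pi).
\end{equation}

The only trees of negative alternative degree are the struts $b_i\str b_j$, and they
do not occur in $U$ by (Z1). Let $d$ be the largest integer in $\{0,\dots,m\}$ such
that all terms of $U$ have alternative degree at least $d$. Let $U_d$ be the part of
$U$ of alternative degree $d$. The maps $P-\Id$ and $Q-\Id$ raise the weight of each
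generator by at least $d$. As $P$ and $Q$ are Lie homomorphisms and $d\geq0$, these two
maps send $\Lie_{\geq k}$ into $\Lie_{\geq k+d}$ for every $k$. By \eqref{eq:gen}, the
left-hand side of \eqref{eq:key} satisfies
\begin{equation}\label{eq:left}
\begin{aligned}
(P-Q)\,\theta(\alpha_i)&\equiv\partial_{b_i}U_d &&\pmod{\Lie_{\geq d+3}},\\
(P-Q)\,\theta(\beta_i)&\equiv-\partial_{a_i}U_d &&\pmod{\Lie_{\geq d+2}}.
\end{aligned}
\end{equation}
For the right-hand side, apply Lemma~\ref{lem:lead}(i) and Lemma~\ref{lem:theta} to
$\zeta=f_\#(\xi)\xi^{-1}$. We get
\begin{equation}\label{eq:right}
\begin{aligned}
\theta(f_\#(\alpha_i))-\theta(\alpha_i)&\equiv\delta(a_i) &&\pmod{\Lie_{\geq m+3}},\\
\theta(f_\#(\beta_i))-\theta(\beta_i)&\equiv\delta(b_i) &&\pmod{\Lie_{\geq m+2}}.
\end{aligned}
\end{equation}

Suppose that $d<m$. Then $\delta(a_i)\in\Lie_{\geq d+3}$ and
$\delta(b_i)\in\Lie_{\geq d+2}$, and $Q$ preserves these spaces. Comparing
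\eqref{eq:left} and \eqref{eq:right} through \eqref{eq:key}, we find
$\partial_{b_i}U_d=\partial_{a_i}U_d=0$ for all $i$. So $U_d=0$ by \eqref{eq:euler},
which contradicts the choice of $d$.

Hence $d=m\geq1$. In particular $Q$ preserves leading terms, and the same comparison
gives
\[
\partial_{b_i}U_m=\delta(a_i),\qquad\partial_{a_i}U_m=-\delta(b_i).
\]
By \eqref{eq:tau} and \eqref{eq:eta}, this means that $\eta(U_m)=-\tau_m^{\alt}(f)$.
\qed

\begin{remark}
Let $\Zt^{Y,t}$ be the reduction of $\Zt^t$ modulo struts. A strut has alternative
degree at most $1$. So for $m\geq2$, exponentiating Theorem~A gives
\[
\Zt^{Y,t}(c(f))=\varnothing-\eta^{-1}\tau_m^{\alt}(f)+(\adeg>m),
\]
which is the form of the statement in \cite[Section~6.3]{Vera}. For $m=1$ the same
formula holds once the struts are removed from $\eta^{-1}\tau_1^{\alt}(f)$. These struts
are found in the strut part of $\Zt(c(f))$, as in \cite[Section~6.2]{Vera}.
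\end{remark}

\subsection{Homology cobordisms}\label{sub:cob}
Let $M$ be a Lagrangian cobordism from $\Sigma$ to $\Sigma$, and put
$U(M)=W(M)-\sum_ia_i\str b_i$. It is a \emph{homology cobordism} if both inclusions of
$\Sigma$ induce isomorphisms in homology. In that case, by Stallings' theorem
\cite[Theorem~3.4]{St}, $j_+$ and $j_-$ induce isomorphisms modulo each term $\Gamma_k$
of the lower central series. Since $\pi$ is free, there is an endomorphism $\varphi$ of
$\pi$ such that
\[
j_+(\xi)\equiv j_-(\varphi(\xi))\pmod{\Gamma_{m+3}\pi_1(M)}\qquad(\xi\in\pi).
\]
It is unique modulo $\Gamma_{m+3}\pi\subseteq K_{m+3}$. We may therefore define
$J_m^{\alt}\mathcal{C}$ and $\tau_m^{\alt}(M)$ by \eqref{eq:J} and \eqref{eq:tau}, with
$\varphi$ in place of $f_\#$.

\para{Proof of Theorem B}
By Lemma~\ref{lem:lead}(ii), $\Lambda_M$ maps $\Gamma_{m+3}\pi_1(M)$ into
$\Lie_{\geq m+3}$. By Lemma~\ref{lem:lead}(i) and Proposition~\ref{prop:slide},
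Equation \eqref{eq:key} thus holds modulo $\Lie_{\geq m+3}$ for $P_M$, $Q_M$ and
$\varphi$. The proof of Theorem~A used it only to this precision. So if
$M\in J_m^{\alt}\mathcal{C}$, then $U(M)=-\eta^{-1}\tau_m^{\alt}(M)+(\adeg>m)$.

Conversely, suppose that all terms of $U(M)$ have alternative degree at least $m$. Let
$\xi\in K_k$ with $k\in\{1,2\}$. The left-hand side of \eqref{eq:key} lies in
$\Lie_{\geq m+k}$, and $Q_M$ preserves leading terms. Hence
$\theta(\varphi(\xi))-\theta(\xi)\in\Lie_{\geq m+k}$, and so
$\theta(\varphi(\xi)\xi^{-1})\in\Lie_{\geq m+k}$ by Lemma~\ref{lem:lead}(i). By
Lemma~\ref{lem:theta}, the image under $\theta$ of an element of
$K_l\setminus K_{l+1}$ has a nonzero part of weight $l$. Therefore
$\varphi(\xi)\xi^{-1}\in K_{m+k}$. \qed

\medskip

We end with the additivity of the leading terms, which was not needed above. It is the
content of \cite[Theorem~D]{Vera}, and it also follows directly from the chain rule.

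\begin{proposition}\label{prop:add}
Let $m\geq1$, and let $M,N$ be Lagrangian cobordisms from $\Sigma$ to $\Sigma$. Suppose
that every term of $U(M)$ and of $U(N)$ is a strut $a_i\str a_j$ or has alternative
degree at least $m$. Then $U(M\circ N)=U(M)+U(N)+(\adeg>m)$.
\end{proposition}

\begin{proof}
Put $U=U(M)$ and $U'=U(N)$. The series $\partial_{b_i}U$ and $\partial_{b_i}U'$ lie in
$\Lie_{\geq m+2}$. The series $\partial_{a_i}U$ and $\partial_{a_i}U'$ are linear
combinations of the $a_j$ modulo $\Lie_{\geq m+1}$. Equations \eqref{eq:crit} read
\[
\bar x_i=a_i+(\partial_{b_i}U)(a,\bar y),\qquad
\bar y_i=b_i+(\partial_{a_i}U')(\bar x,b).
\]
So $\bar x_i-a_i\in\Lie_{\geq m+2}$, and then $\bar y_i-b_i\in\Lie_{\geq2}$. Substituting
in these equations and in \eqref{eq:chain}, we obtain
\begin{align*}
\partial_{a_i}W(M\circ N)&=\bar y_i+(\partial_{a_i}U)(a,\bar y)
\equiv b_i+\partial_{a_i}(U+U')\pmod{\Lie_{\geq m+2}},\\
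\partial_{b_i}W(M\circ N)&=\bar x_i+(\partial_{b_i}U')(\bar x,b)
\equiv a_i+\partial_{b_i}(U+U')\pmod{\Lie_{\geq m+3}}.
\end{align*}
The result follows from \eqref{eq:euler}, applied in each alternative degree at most $m$.
\end{proof}

Together with Theorem~B, this gives the following.

\begin{corollary}
For every $m\geq1$, the set $J_m^{\alt}\mathcal{C}$ is a monoid under composition, and
$\tau_m^{\alt}$ is a homomorphism on it.
\end{corollary}

\end{document}
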